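\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Countable horofunction boundaries]
{Countable horofunction boundaries and codimension one subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a group having a Cayley graph with countable horofunction
boundary. We study the question whether $G$ must be virtually nilpotent,
and answer it in part. We define an ordinal rank on the subgroups of $G$
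and show that every infinite finitely generated subgroup, however
distorted, has a codimension one subgroup of smaller rank. It follows that
$G$ contains no finitely generated branch group. Thus every Cayley graph
of every finitely generated group containing the Grigorchuk group has
uncountably many horofunctions. It also follows that if $G$ is not
virtually nilpotent, then it contains a group of intermediate growth with
an infinitely generated, locally virtually nilpotent, codimension one
subgroup. Whether such a group exists is left open.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The horofunction boundary of a Cayley graph records what very large balls
look like near a point of their bounding spheres. This paper is concerned
with the algebraic consequences of there being only countably many
possibilities. The guiding problem is the following.

\begin{quote}
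\emph{Is a finitely generated group virtually nilpotent whenever one of
its Cayley graphs has a countable horofunction boundary?}
\end{quote}

We do not settle this problem in full. We find an obstruction to
countability which passes from arbitrary subgroups to the ambient group.
With it we exclude all groups containing a finitely generated branch
group, and we reduce the general problem to a question of group theory in
which horofunctions do not appear.

We first recall what is known. Develin \cite{De} described the boundaries
of the Cayley graphs of $\Z^n$, which are countable. Tointon and Yadin
\cite{TY} showed that graphs of linear growth have finitely many Busemann
points. Converse results for groups are due to Ron-George and Yadin
\cite{RY} and to Bodart, Ron-George and Yadin \cite{BRY}. In particular, a
group with a finite boundary is virtually cyclic. A nilpotent group always
has a finite orbit in its boundary (Walsh \cite{Wa}), but the boundary may
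be uncountable (Bodart and Tashiro \cite{BT}).

Much of the interest in the countable case comes from an observation of
Karlsson (see \cite{TY,RY}). A finite orbit in the boundary gives a
homomorphism from a finite index subgroup onto $\Z$, and an amenable group
acting on a countable compact space has a finite orbit. Producing such a
homomorphism is the main step in Gromov's theorem on polynomial growth
\cite{Gr}. The observation cannot be iterated directly, however. It uses
the fact that a horofunction is unbounded, and a horofunction may well be
constant on a distorted subgroup. For instance, it shows that the
Grigorchuk group \cite{Gri} has an uncountable boundary, but it does not
show this for a group which maps onto $\Z$ and contains the Grigorchuk
group in the kernel.

Our approach is to replace horofunctions by the compact dynamical system
generated by the balls. When this system is countable, each of its
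subsystems has isolated points, and this remains true for the action of
any subgroup. We prove three results about a group $G$ having a Cayley
graph with countable boundary.

\begin{enumerate}
\item
There is a monotone ordinal rank on the subgroups of $G$ such that each
infinite finitely generated subgroup has a codimension one subgroup of
smaller rank (Theorem \ref{t:rank}).
\item
$G$ contains no finitely generated branch group (Corollary
\ref{c:branch}).
\item
Either $G$ is virtually nilpotent, or it has a finitely generated subgroup
of intermediate growth with a codimension one subgroup which is locally
virtually nilpotent and not finitely generated (Theorem \ref{t:dich}).
\end{enumerate}

Section \ref{s:back} collects definitions and the theorems we quote. In
Section \ref{s:balls} we introduce the system of balls and the rank.
Section \ref{s:walls} contains the main dynamical lemma, which finds a
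codimension one subgroup among the stabilizers of isolated points. Section
\ref{s:growth} deals with growth, and Section \ref{s:branch} with
commuting subgroups and branch groups. In Section \ref{s:dich} we prove
the dichotomy (3) and state the problem that remains.

\section{Horofunctions and ends: background}\label{s:back}

Throughout, $G$ is a countably infinite group with identity $e$. A metric
$d$ on $G$ is \emph{admissible} if it is left invariant, takes integer
values, and has finite balls. Word metrics are always taken with respect
to finite symmetric generating sets, so they are admissible. For $g\in G$
put
$$
d_g(x)=d(x,g)-d(e,g).
$$
Since $|d_g(x)|\le d(e,x)$, the pointwise closure $\Gb$ of
$\{d_g:g\in G\}$ in $\Z^G$ is compact and metrizable. The
\emph{horofunction boundary} is
$\partial G=\Gb\setminus\{d_g:g\in G\}$. The group acts on $\Gb$ by the
homeomorphisms
$$
(ah)(x)=h(a^{-1}x)-h(a^{-1}),
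$$
and $ad_g=d_{ag}$.

\begin{lem}\label{l:descent}
For a word metric, each $d_g$ is isolated in $\Gb$, and each
$h\in\partial G$ is unbounded below.
\end{lem}

\begin{proof}
Let $S$ be the generating set and fix $x\in G$. The set of $h\in\Gb$ such
that $h(xs)\ge h(x)$ for all $s\in S$ is open. It meets the dense set
$\{d_g:g\in G\}$ exactly in $d_x$, so it equals $\{d_x\}$. Thus $d_x$ is
isolated, and a function $h\in\partial G$ decreases along some edge at
every vertex.
\end{proof}

Let a group $K$ act on a set $\Omega$. We write $K_y$ for the stabilizer
of $y$. A set $A\subset\Omega$ is \emph{commensurated} if $kA\sd A$ is
finite for all $k\in K$. For finitely generated $K$ this means that only
finitely many edges of the Schreier graph join $A$ to its complement.

\begin{defn}
A subgroup $H$ of a finitely generated group $K$ has \emph{codimension
one} if $K/H$ contains a commensurated set which is infinite and has
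infinite complement. Equivalently, the Schreier graph of $K/H$ has more
than one end.
\end{defn}

A group is \emph{locally virtually nilpotent} if all its finitely
generated subgroups are virtually nilpotent. Recall that subexponential
growth passes to quotients and to finitely generated subgroups, and that
the class of virtually polycyclic groups is closed under extensions. We
use the following known results.

\begin{thm}\label{t:known}
Let $K$ be a finitely generated group of subexponential growth.
\begin{enumerate}
\item {\rm (Rosset \cite{Ro})}
If $N$ is a normal subgroup and $K/N$ is virtually abelian, then $N$ is
finitely generated.
\item {\rm (Wolf \cite{Wo})}
If $K$ is virtually polycyclic, then it is virtually nilpotent.
\item {\rm (See \cite{BH})}
If $K$ is a nontrivial amalgam or an HNN extension over a subgroup $C$,
then $C$ is normal and $K/C$ is infinite dihedral or infinite cyclic.
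\end{enumerate}
\end{thm}

\begin{thm}[Algebraic torus theorem, Dunwoody and Swenson \cite{DS}]
\label{t:torus}
Suppose that a finitely generated group $K$ has a virtually polycyclic
subgroup of codimension one. Then $K$ is virtually polycyclic, or has a
non-elementary Fuchsian quotient, or splits over a virtually polycyclic
subgroup.
\end{thm}

\begin{cor}\label{c:torus}
A finitely generated group of subexponential growth with a virtually
polycyclic subgroup of codimension one is virtually nilpotent.
\end{cor}

\begin{proof}
Non-elementary Fuchsian groups contain nonabelian free groups, so the
second case of Theorem \ref{t:torus} does not occur. In the third case the
group is virtually polycyclic by Theorem \ref{t:known}.3. Now apply
Theorem \ref{t:known}.2.
\end{proof}

\section{The system of balls}\label{s:balls}

The group $G$ acts by left translations on the compact space $2^G$ of its
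subsets.

\begin{defn}
A \emph{scattered exhaustion} of $G$ is a countable closed invariant set
$X\subset 2^G$ such that $\emptyset\in X$, $G\in X$, and the finite
members of $X$ are dense in $X$.
\end{defn}

\begin{prop}\label{p:balls}
If $\partial G$ is countable for some admissible metric, then the closure
of the family of all balls is a scattered exhaustion of $G$.
\end{prop}

\begin{proof}
Call this closure $X$. It is invariant, and its finite members are dense.
It contains $G=\lim B(e,n)$, and it contains $\emptyset$ because $G$ is
infinite.

Let $F=\lim B(g_n,r_n)$, with integer radii $r_n$. We have
$$
B(g_n,r_n)=\{x: d_{g_n}(x)\le m_n\},\qquad m_n=r_n-d(e,g_n).
$$
Along a subsequence, $d_{g_n}\to h\in\Gb$ and
$m_n\to m\in\Z\cup\{\pm\infty\}$. All the functions involved are integer
valued, so $F=\{x:h(x)\le m\}$. There are only countably many pairs
$(h,m)$.
\end{proof}

A countable compact Hausdorff space $X$ is zero-dimensional, and by
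Baire's theorem the isolated points of any closed subspace are dense in
that subspace. For $x\in X$ let $\rk(x)$ be the Cantor--Bendixson rank of
$x$, that is, the ordinal $\alpha$ for which $x$ is an isolated point of
the derived set $X^{(\alpha)}$. Thus $x$ has a neighborhood in which all
other points have smaller rank.

\begin{defn}
Fix a scattered exhaustion $X$ of $G$. The \emph{rank} of a subgroup
$K\le G$ is
$$
\rho(K)=\min\{\rk(x): x\in X\setminus\{\emptyset\},\ kx=x
\text{ for all } k\in K\}.
$$
\end{defn}

The minimum is over a nonempty set because $G\in X$ is a fixed point.
Clearly $L\le K$ implies $\rho(L)\le\rho(K)$.

\section{Isolated points and codimension one subgroups}\label{s:walls}

It is standard that a clopen set which is invariant off a discrete orbit
meets that orbit in a commensurated set. The next lemma finds an orbit on
which this set is nontrivial, as close as we wish to a given fixed point.

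\begin{lem}\label{l:main}
Let a finitely generated group $K$ act by homeomorphisms on a countable
compact Hausdorff space $X$. Let $p,q$ be distinct fixed points, and
suppose that every invariant clopen set containing $p$ also contains $q$.
Then every neighborhood of $p$ contains a point $y\ne p,q$ such that $K_y$
has codimension one in $K$.
\end{lem}

\begin{proof}
Call a closed invariant set $Y\subset X$ \emph{linked} if $p,q\in Y$ and
every invariant, relatively clopen subset of $Y$ containing $p$ also
contains $q$. By assumption $X$ is linked.

We claim that the intersection $Y$ of a chain $\{Y_i\}$ of linked sets is
linked. Otherwise there is a clopen set $W\subset X$, with $p\in W$ and
$q\notin W$, such that $W\cap Y$ is invariant. Let $S$ be a finite
generating set of $K$. The compact set $\bigcup_{s\in S}(sW\sd W)$ is
disjoint from $Y$, hence from some $Y_i$. Then $W\cap Y_i$ is invariant,
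and $Y_i$ is not linked. This proves the claim. By Zorn's lemma there is a
minimal linked set $Y$.

Let $V$ be an open neighborhood of $p$; we may assume that $q\notin V$.
Choose $y\in V\cap Y$ isolated in $Y$. Since $Y$ is linked, the fixed
point $p$ is not isolated in $Y$, so $y\ne p$. The orbit $\Omega=Ky$ is
open and discrete in $Y$, and contains neither $p$ nor $q$.

By minimality, the closed invariant set $Y\setminus\Omega$ is not linked.
So there is a clopen subset $W$ of $Y$, with $p\in W$ and $q\notin W$,
such that $W\setminus\Omega$ is invariant. For each $k\in K$ the set
$kW\sd W$ is a compact subset of $\Omega$, and is therefore finite. Thus
$A=W\cap\Omega$ is commensurated.

If $A$ were finite, then $W\setminus\Omega$ would be clopen in $Y$. If
$\Omega\setminus A$ were finite, then $W\cup\Omega$ would be clopen in
$Y$. Each of these two sets is invariant, contains $p$ and omits $q$.
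Since $Y$ is linked, both $A$ and $\Omega\setminus A$ are infinite.
\end{proof}

\begin{thm}\label{t:rank}
Let $X$ be a scattered exhaustion of $G$. Every infinite finitely
generated subgroup $K\le G$ has a codimension one subgroup $H$ with
$\rho(H)<\rho(K)$.
\end{thm}

\begin{proof}
Choose a $K$-fixed point $p\in X\setminus\{\emptyset\}$ with
$\rk(p)=\rho(K)$, and let $q=\emptyset$. A $K$-invariant clopen set $W$
containing $p$ contains a finite set $F$. If $k_1,k_2,\dots$ are distinct
elements of $K$, then $k_nF\to\emptyset$. Hence $q\in W$.

Apply Lemma \ref{l:main} to a neighborhood of $p$ in which all other
points have smaller rank. We get $y\ne\emptyset$ such that $H=K_y$ has
codimension one in $K$, and
$$
\rho(H)\le\rk(y)<\rk(p)=\rho(K). \qedhere
$$
\end{proof}

The theorem applies to all admissible metrics, and $G$ need not be
finitely generated. Groups with Kazhdan's property (T) have no codimension
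one subgroups \cite{NR}. Together with Proposition \ref{p:balls} this
gives the following.

\begin{cor}
If $G$ contains an infinite group with property {\rm (T)}, then
$\partial G$ is uncountable for every admissible metric on $G$.
\end{cor}

\section{Growth}\label{s:growth}

For word metrics, exponential growth is ruled out by Patterson's
construction of conformal measures \cite{Pa}. The argument is standard,
and we include it for completeness.

\begin{prop}\label{p:growth}
If $\partial G$ is countable for a word metric, then $G$ has
subexponential growth.
\end{prop}

\begin{proof}
Write $|g|=d(e,g)$. Let $\sigma_n$ be the number of elements of length
$n$, and suppose that $\omega=\lim\sigma_n^{1/n}>1$. By
submultiplicativity $\sigma_n\ge\omega^n$. Hence
$Z(t)=\sum_g t^{-|g|}$ is finite for $t>\omega$ and tends to infinity as
$t\downarrow\omega$.

Let $\mu_t$ be the probability measure on $\Gb$ giving mass
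$t^{-|g|}/Z(t)$ to $d_g$, and let $\mu$ be a weak$^*$ limit point as
$t\downarrow\omega$. The points $d_g$ are isolated, so $\mu$ is carried by
$\partial G$. Since $|a^{-1}g|-|g|=d_g(a)$, the measure $a_*\mu_t$ has
density $h\mapsto t^{-h(a)}$ with respect to $\mu_t$. These densities are
continuous and converge uniformly as $t\downarrow\omega$. Therefore
$$
\mu(\{a^{-1}h\})=\omega^{-h(a)}\mu(\{h\})
\qquad (a\in G,\ h\in\partial G).
$$
As $\partial G$ is countable, some $h\in\partial G$ has positive mass. By
Lemma \ref{l:descent} the right hand side is then unbounded in $a$, which
is impossible.
\end{proof}

Thus the problem stated in the introduction concerns only groups of
intermediate growth.

\section{Commuting subgroups and branch groups}\label{s:branch}

We first show that a codimension one subgroup of a product contains a
large part of one of the factors. The proof uses the classical corner
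argument from the theory of ends.

\begin{lem}\label{l:commute}
Let $P=K_1K_2$, where $K_1$ and $K_2$ are finitely generated subgroups
which commute elementwise. If $H$ has codimension one in $P$, then one of
$K_1,K_2$ acts on $P/H$ through a virtually abelian quotient.
\end{lem}

\begin{proof}
Let $A$ be a commensurated subset of $\Omega=P/H$, infinite and with
infinite complement. The group $K_2$ permutes the $K_1$-orbits
transitively, by isomorphisms of $K_1$-sets. If these orbits are finite,
then $K_1$ acts through a finite quotient. So assume that they are
infinite.

Since $K_1$ is finitely generated, only finitely many $K_1$-orbits meet
both $A$ and its complement. Say that a $K_1$-orbit $O$ is \emph{cut} if
$O\cap A$ and $O\setminus A$ are both infinite.

Some orbit is cut. Otherwise $A$ differs by a finite set from a
$K_1$-invariant set $A'$. For $k\in K_2$ the set $kA'\sd A'$ is then
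finite and $K_1$-invariant, hence empty. So $A'$ is $P$-invariant,
contrary to transitivity.

The group $K_2$ commensurates $A$, so it maps cut orbits to cut orbits. It
follows that all $K_1$-orbits are cut, and that there are finitely many of
them. A finite index subgroup of $K_2$ preserves each of them. It now
suffices to show that the permutation group $D$ which this subgroup
induces on a given orbit $O$ is virtually cyclic.

Regard $O$ as a Schreier graph of $K_1$. It is connected and locally
finite. The group $D$ acts by graph automorphisms, and it acts freely
because it commutes with a transitive action. Put $B=A\cap O$. Since $D$
commensurates $B$, the formula
$$
\tau(a)=|aB\setminus B|-|B\setminus aB|
=\sum_{x\in O}\bigl(1_{aB}(x)-1_B(x)\bigr)
$$
defines a homomorphism $\tau:D\to\Z$. We show that its kernel is finite.

Let $Z\subset O$ be a finite connected set containing both endpoints of
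each boundary edge of $B$. For all but finitely many $a\in D$ we have
$aZ\cap Z=\emptyset$. Fix such an $a$. The connected set $aZ$ lies on one
side of $B$, and $Z$ lies on one side of $aB$. Choose
$$
B_1\in\{B,O\setminus B\},\qquad B_2\in\{aB,O\setminus aB\}
$$
with $B_1\cap aZ=\emptyset$ and $B_2\cap Z=\emptyset$. The set
$B_1\cap B_2$ misses $Z\cup aZ$, so it has no boundary edge. It is not all
of $O$, so it is empty.

On the other hand $aB\sd B$ is finite, so $B\cap aB$ and
$O\setminus(B\cup aB)$ are infinite. Hence $aB\subset B$ or $B\subset aB$.
The inclusion is proper, because the two sets have disjoint nonempty
boundaries. Thus $\tau(a)\ne0$.
\end{proof}

\begin{defn}
A subgroup $L\le K$ is \emph{reachable} from $K$ if there is a finite
chain
$$
K=L_0\trianglerighteq L_1\trianglerighteq\dots\trianglerighteq L_n=L
$$
in which every quotient $L_i/L_{i+1}$ is virtually abelian.
\end{defn}

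\begin{lem}\label{l:reach}
Let $L$ be reachable from $K$.
\begin{enumerate}
\item
For every $M\le K$, the group $L\cap M$ is reachable from $M$.
\item
If $K$ is finitely generated, has subexponential growth and is not
virtually nilpotent, then $L$ has the same three properties.
\end{enumerate}
\end{lem}

\begin{proof}
1.\ Intersect the chain with $M$.

2.\ By Theorem \ref{t:known}.1 and induction, each $L_i$ is finitely
generated and has subexponential growth. If $L$ were virtually nilpotent,
then $K$ would be virtually polycyclic, contrary to Theorem
\ref{t:known}.2.
\end{proof}

\begin{thm}\label{t:tree}
Suppose that a finitely generated group $G$ contains finitely generated
subgroups $K_w$, indexed by the finite binary words $w$, such that for
every $w$:
\begin{enumerate}
\item
$K_w$ is not virtually nilpotent;
\item
$K_{w0}$ and $K_{w1}$ are contained in $K_w$ and commute elementwise.
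\end{enumerate}
Then every Cayley graph of $G$ has an uncountable horofunction boundary.
\end{thm}

\begin{proof}
Assume that some Cayley graph has a countable boundary. By Propositions
\ref{p:balls} and \ref{p:growth}, $G$ has a scattered exhaustion and
subexponential growth. Let $\mathcal R$ be the family of subgroups which
are reachable from some $K_w$. By Lemma \ref{l:reach}.2 its members are
infinite and finitely generated.

Choose $L\in\mathcal R$ of least rank, say reachable from $K_w$. By Lemma
\ref{l:reach}.1 the groups $M_i=L\cap K_{wi}$, $i=0,1$, belong to
$\mathcal R$. They commute, and $P=M_0M_1$ is an infinite finitely
generated subgroup of $L$. Theorem \ref{t:rank} gives a codimension one
subgroup $H\le P$ with $\rho(H)<\rho(P)$.

By Lemma \ref{l:commute}, for some $i$ the kernel $N$ of the action of
$M_i$ on $P/H$ has virtually abelian quotient. Then $N\in\mathcal R$ and
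$N\le H$. Hence
$$
\rho(N)\le\rho(H)<\rho(P)\le\rho(L),
$$
contrary to the choice of $L$.
\end{proof}

We recall the definition of a branch group (see \cite{BGS}). Let $B$ act
faithfully on a locally finite rooted tree in which every vertex has at
least two children, and suppose that the action is transitive on each
level. The \emph{rigid stabilizer} of a vertex $v$ consists of the
elements which move only descendants of $v$. Rigid stabilizers of distinct
vertices of one level generate their direct product. The group is a
\emph{branch group} if, for some such action, this product has finite
index for every level. The first Grigorchuk group is a branch group of
intermediate growth.

\begin{cor}\label{c:branch}
If a finitely generated group $G$ contains a finitely generated branch
group, then every Cayley graph of $G$ has an uncountable horofunction
boundary.
\end{cor}

\begin{proof}
Let $B\le G$ be the branch group. Each rigid stabilizer is a direct factor
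of a finite index subgroup of $B$, so it is finitely generated. The rigid
stabilizers of one level are conjugate, and they are infinite because $B$
is infinite.

If one of them were virtually nilpotent, then $B$ would be virtually
nilpotent. This is impossible, since $B$ contains direct products of
arbitrarily many infinite groups, whereas a finitely generated virtually
nilpotent group has finite Hirsch length. Now apply Theorem \ref{t:tree}
to the rigid stabilizers of the vertices of a binary subtree.
\end{proof}

No assumption on the distortion of $B$ in $G$ is needed.

\section{A dichotomy for groups with countable boundary}\label{s:dich}

The following lemma is a standard covering space argument.

\begin{lem}\label{l:fp}
If $K$ is finitely presented, then every codimension one subgroup $H$ of
$K$ contains a finitely generated codimension one subgroup of $K$.
\end{lem}

\begin{proof}
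Let $M$ be the covering of a finite presentation complex of $K$ with
fundamental group $H$. Choose an infinite set $A$ of vertices of $M$, with
infinite complement and finitely many boundary edges. Let $c=\delta1_A$,
with coefficients in $\Z/2\Z$. Take a finite connected subcomplex $Z$
containing the base vertex, the edges in the support of $c$, and all
$2$-cells incident to those edges.

Let $H_0\le H$ be the image of $\pi_1(Z)$, and let $M_0\to M$ be the
corresponding covering. The group $H_0$ is finitely generated. The complex
$Z$ lifts homeomorphically to a subcomplex $Z_0\subset M_0$, and
$\pi_1(Z_0)$ maps onto $\pi_1(M_0)$.

Copy $c$ to $Z_0$ and extend it by zero to a cochain $c_0$ on $M_0$. Every
$2$-cell incident to an edge in the support of $c_0$ lies in $Z_0$, so
$c_0$ is a cocycle. It vanishes on the loops of $Z_0$, hence on all loops.
Thus $c_0=\delta1_{A_0}$, where $A_0$ may be chosen to agree on $Z_0$ with
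the lift of $A$.

The subgraph spanned by $A$ has finitely many components, and each of them
meets $Z$. So it contains an infinite simple path starting in $Z$. The
lift of this path starting in $Z_0$ stays in $A_0$, and therefore $A_0$ is
infinite. The same argument applies to the complement. Hence $H_0$ has
codimension one in $K$.
\end{proof}

\begin{thm}\label{t:dich}
Suppose that $G$ has a Cayley graph with countable horofunction boundary.
Then either $G$ is virtually nilpotent, or $G$ contains a finitely
generated subgroup $K$ of intermediate growth with the following
properties.
\begin{enumerate}
\item
Every finitely generated subgroup of $K$ of intermediate growth, including
$K$ itself, has a codimension one subgroup which is locally virtually
nilpotent and not finitely generated.
\item
Every finitely presented subgroup of $K$ is virtually nilpotent.
\item
If two finitely generated subgroups of $K$ commute elementwise, then one
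of them is virtually nilpotent.
\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{p:balls} and \ref{p:growth}, $G$ has a scattered
exhaustion and subexponential growth. By Gromov's theorem \cite{Gr}, a
finitely generated subgroup of $G$ has intermediate growth exactly when it
is not virtually nilpotent. Suppose that $G$ is not virtually nilpotent,
and choose such a subgroup $K$ of least rank. Every subgroup of $G$ of
rank less than $\rho(K)$ is then locally virtually nilpotent.

1.\ Let $L\le K$ be finitely generated and of intermediate growth. By
Theorem \ref{t:rank} it has a codimension one subgroup $H$ with
$\rho(H)<\rho(L)\le\rho(K)$. So $H$ is locally virtually nilpotent. If $H$
were finitely generated, it would be virtually polycyclic, and $L$ would
be virtually nilpotent by Corollary \ref{c:torus}.

2.\ If such an $L$ were finitely presented, Lemma \ref{l:fp} would give a
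finitely generated subgroup of $H$ of codimension one in $L$. This again
contradicts Corollary \ref{c:torus}.

3.\ Suppose that $L_1,L_2\le K$ are commuting finitely generated subgroups
of intermediate growth. By assertion 1, the group $P=L_1L_2$ has a locally
virtually nilpotent subgroup $H$ of codimension one. By Lemma
\ref{l:commute}, $H$ contains a subgroup $N$ reachable from $L_1$ or from
$L_2$. By Lemma \ref{l:reach}.2, $N$ is finitely generated and not
virtually nilpotent, a contradiction.
\end{proof}

We have not been able to exclude the second alternative. The missing step
is a version of Corollary \ref{c:torus} for subgroups which are not
finitely generated.

\begin{problem}
Let $K$ be a finitely generated group of subexponential growth with a
locally virtually nilpotent subgroup of codimension one. Must $K$ be
virtually nilpotent?
\end{problem}

We do not know the answer even when the subgroup is locally finite. By
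Theorem \ref{t:dich}, a positive answer would imply that every group
having a Cayley graph with countable horofunction boundary is virtually
nilpotent.

\end{document}
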